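\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\lD}{\ell_\Delta}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}
\title{On the depth of braids and of surface triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dynnikov and Wiest proved that the geometric complexity of an $n$-string braid agrees, up to a factor of order $n$, with a word length in which powers of twists are counted logarithmically. We prove a version of their theorem for all compact surfaces, with constants that do not depend on the surface. We join two triangulations by Pachner moves and twists of annuli, and let moves in different places run simultaneously. The time needed is comparable, with absolute constants, to the logarithm of the largest number of times that an edge of one triangulation crosses the other. If the moves are counted one at a time, the loss is linear in the number of edges, and this is optimal. As applications, we refine the inequality of Dynnikov and Wiest, and we lower from cubic to quadratic the dependence on the Euler characteristic in a theorem of Lackenby and Yazdi.
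\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

A homeomorphism of a surface can be called complicated for two reasons. It may turn a simple system of arcs into one that crosses the original many times, or it may take many elementary steps to build. Dynnikov and Wiest \cite{DW} showed that in the braid group $B_n$ the two reasons are essentially the same. On the geometric side they take the logarithm $c(\beta)$ of the normalized number of crossings in the curve diagram of $\beta$. On the algebraic side they use half-twists of blocks of consecutive strands, and charge $\log_2(|k|+1)$ for a $k$th power. Their main theorem says that the resulting length satisfies
\begin{equation}\label{E:DW}
c(\beta)/\log_23\ \leq\ \lD(\beta)\ \leq\ 9n\cdot c(\beta).
\end{equation}
They asked for an extension to other surfaces.

The two bounds in \eqref{E:DW} differ by a factor of order $n$, and for $\lD$ this cannot be helped. Twisting in many places costs many letters, but creates hardly more complexity than twisting in one place. Our purpose is to show that, on every surface, the gap disappears once steps in different places may be taken at the same time.

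We replace curve diagrams by triangulations, and braid generators by local moves, each involving at most three triangles. A sequence of moves has a \emph{length}, which is its total cost, and a \emph{depth}, which is the time it takes when independent moves run in parallel. The main result is that depth and geometric complexity are comparable \emph{with absolute constants}. For length we obtain the analogue of \eqref{E:DW} on all compact surfaces, orientable or not, with the best possible dependence on the surface.

Let us compare this with earlier work. Rafi's formula for the Teichm\"uller distance \cite{Rafi} and Dynnikov's extension of \eqref{E:DW} to punctured surfaces \cite{Dy} give comparisons of this kind with constants depending on the surface. So does Bell's simplification of triangulations by flips and twists \cite{Bell}. The best explicit bound that we know on a general surface is due to Lackenby and Yazdi \cite[Theorem 1.6]{LY}: two triangulations with intersection number $i\geq2$ are related by $O(|\chi|^3)\log i$ flips and powers of Dehn twists. Our moves allow a limited number of auxiliary vertices, and with them we get $O(|\chi|)\log i$. For exactly the moves of \cite{LY} we get $O(|\chi|^2)\log i$.

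Simultaneous moves have been used to estimate diameters of flip graphs and moduli spaces \cite{BCGMW,RT,DP}. Closest to our main theorem is a result of Fossas and Parlier \cite[Corollary 1.3]{FP}. If $K$ is the largest number of times that an edge of one triangulation crosses the other, they bound the number of simultaneous flips required from below by a multiple of $\log K$, and from above by $2K^23^K$. Our lower bound is a variant of theirs. With twists and auxiliary vertices we bring the upper bound down to meet it.

Several of our tools are borrowed. Splits and shifts come from the theory of train tracks \cite{PH}. Measuring progress by a sum of logarithms of weights, and unwinding a spiral in one step, are ideas of Agol, Hass, and Thurston \cite{AHT}, used also in \cite{DW}. Dynnikov \cite{Dy} combined them with local moves on train tracks, and our estimate of length is close in spirit to his argument. The estimate of depth needs a different measure of progress, attached to each arc separately. Its shortcuts play the part of path compression in parallel tree contraction \cite{MR}.

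The results are stated in Section~\ref{S:state}. Section~\ref{S:combed} contains the easy inequality and introduces combed triangulations, and Section~\ref{S:moves} describes three ways to simplify them. We estimate length in Section~\ref{S:length} and depth in Section~\ref{S:depth}. In Section~\ref{S:braids} we return to braids. In Section~\ref{S:noaux} we discuss what happens without auxiliary vertices, and we end with some questions. The letter $C$ denotes an absolute constant, whose value may change from line to line.

\section{Motivating example and statement of the results}\label{S:state}

We first recall the definitions of \cite{DW}. Let $D_n$ be a disk with $n\geq2$ punctures on the real axis, and let $E$ consist of $n-1$ vertical arcs separating neighbouring punctures. Write $\|\beta E\|$ for the least number of crossings of $\beta E$ with the axis, and put $c(\beta)=\log_2(\|\beta E\|/\|E\|)$. Let $\Delta_{ij}$ be the half-twist of strands $i$ through $j$. Then $\lD(\beta)$ is the minimum of $\sum_t\log_2(|k_t|+1)$ over all expressions $\beta=\prod_t\Delta_{i_tj_t}^{k_t}$.

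\begin{example}\label{X:main}
Let $m=\lfloor n/2\rfloor$ and $\beta_k=\sigma_1^{2k}\sigma_3^{2k}\cdots\sigma_{2m-1}^{2k}$, where $k\geq1$. Each arc of $E$ is affected by at most one factor, so $c(\beta_k)\leq\log_2(4k+1)$.

Now consider the $m\times m$ matrix whose $(a,b)$ entry is the signed number of crossings of strands $2a-1$ and $2b$. For $\beta_k$ it is $2k$ times the identity. A factor $\Delta_{i_tj_t}^{k_t}$ contributes $k_tu_tv_t^{\top}$, where the vectors $u_t,v_t$ have entries $0$ and $1$. The Cauchy--Binet formula and Hadamard's inequality give $(2k)^m\leq m^m\prod_t(|k_t|+1)$, that is,
$$\lD(\beta_k)\geq m\log_2(2k/m).$$
So the factor $n$ in \eqref{E:DW} is needed even for very complicated braids. Yet the $m$ twists have nothing to do with each other, and could all be performed together in time about $\log_2k$.
\end{example}

Let $S$ be a compact connected surface, and let $V$ be a finite nonempty subset meeting every boundary component. In a \emph{triangulation} we allow loops, multiple edges, and two sides of one triangle to be glued together. A triangulation \emph{of $(S,V)$} has vertex set $V$, and is considered up to isotopy fixing $V$ and $\partial S$. We write $i(\cdot,\cdot)$ for the least number of crossings away from $V$.

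\begin{definition}
For triangulations $T,T'$ of $(S,V)$, let $K(T,T')$ be the largest of the numbers $i(e,T')$ and $i(e',T)$, where $e$ runs over the edges of $T$ and $e'$ over those of $T'$. The \emph{complexity} of the pair is
$$c(T,T')=\log_2(1+K(T,T')).$$
\end{definition}

Intermediate triangulations may have further, \emph{auxiliary}, vertices in the interior of $S$. There are four \emph{moves}.
\begin{itemize}
\item A \emph{flip} changes the diagonal of a quadrilateral made of two distinct triangles.
\item An \emph{insertion} divides a triangle into three by an auxiliary vertex.
\item A \emph{removal} is the inverse of an insertion.
\item Suppose that two triangles, glued along two edges, form an annulus with one remaining side on each boundary circle. A \emph{twist} of exponent $k\neq0$ applies to these two edges the $k$th power of the Dehn twist of the annulus.
\end{itemize}
The first three are the Pachner moves, and each has \emph{cost} $1$. A twist has cost $\log_2(|k|+1)$. Note that a twist of exponent $\pm1$ is a flip. Every move destroys at most three triangles and creates at most three.

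\begin{definition}
A \emph{path} is a finite sequence of moves, and its \emph{length} is their total cost. A \emph{chain} is a subsequence in which each move after the first destroys a triangle created by the preceding one. The \emph{depth} of the path is the largest total cost of a chain. If $T$ has $t$ triangles, we let $h(T,T')$ be the least depth of a path from $T$ to $T'$ with at most $t$ insertions.
\end{definition}

Thus the depth is the time needed to carry out the path, if each move takes as long as it costs and starts as soon as its triangles exist. The limit on insertions keeps the number of triangles at most $3t$. In particular, we cannot simply pass through a common refinement of $T$ and $T'$.

\begin{theorem}\label{T:depth}
For every $(S,V)$ and any two triangulations $T,T'$ of it,
$$\tfrac12\,c(T,T')\ \leq\ h(T,T')\ \leq\ 10^8\,c(T,T').$$
The lower bound holds for all paths, with any number of insertions.
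\end{theorem}

\begin{theorem}\label{T:length}
Let $T\neq T'$ be triangulations of $(S,V)$ with $t$ triangles and $N$ interior edges. There is a path from $T$ to $T'$ with at most $t$ insertions, and of length at most
$$400\sum_{e\in T}\log_2(1+i(e,T'))\ \leq\ 400\,N\log_2\Bigl(1+\frac{i(T,T')}N\Bigr).$$
\end{theorem}

We have not tried to optimize the two numerical constants. The factor $N$ is of the right order (Remark~\ref{R:sharp}), and both theorems become false if insertions are forbidden (Remark~\ref{R:aux}).

\section{Proof of the main result}

\subsection{Combed triangulations}\label{S:combed}

We begin with the inequality that needs no preparation.

\begin{proof}[Proof of the lower bound in Theorem~\ref{T:depth}]
Take a path of depth $H$ from $T$ to $T'$. For each triangle $\tau$ occurring in it, let $H(\tau)$ be the largest cost of a chain starting with the move that destroys $\tau$, or $0$ if $\tau$ is never destroyed. We represent an edge $e$ of $T$, up to homotopy in $S\setminus V$, as a concatenation of pieces, each lying in one triangle of the current triangulation. A piece in $\tau$ is given the value $4^{H(\tau)}$. At the start there is one piece, of value at most $4^H$.

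Suppose that a move of cost $\kappa$ destroys $\tau$. After a homotopy, each piece in $\tau$ becomes at most $4^\kappa$ pieces in the new triangles. For a Pachner move two pieces suffice. For a twist, a lift of $\tau$ to the universal cover of the annulus meets $2|k|\leq(|k|+1)^2$ new triangles. Every new triangle $\tau'$ satisfies $H(\tau')\leq H(\tau)-\kappa$, so the total value does not increase.

Hence we end with at most $4^H$ pieces, and $1+i(e,T')\leq4^H$. Reversing the path gives the same bound for the edges of $T'$.
\end{proof}

For the upper bounds we fix an \emph{arc system} $L$, that is, a set of interior edges of some triangulation of $(S,V)$. The main case is that of all interior edges of $T'$. Glue ideal triangles to obtain a complete hyperbolic metric on $S\setminus V$, and make $T$ and $L$ geodesic, so that they cross minimally. From now on $L$ stays fixed and the triangulation changes.

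In every triangulation $U$ that we meet, the auxiliary vertices avoid $L$, and each edge is either an arc of $L$ or transverse to $L$. The \emph{weight} $w(e)$ of an edge is its number of transverse crossings with $L$. Each of these crossings is also said to have weight $w(e)$. We put
$$\Phi(U)=\sum_{e\in U}\log_2(1+w(e)).$$
The components of the intersection of $L$ with the interior of a triangle are called \emph{segments}.

\begin{definition}
The triangulation $U$ is \emph{combed} if one side of each triangle has been marked as its \emph{base}, so that every segment has one end inside the base, and the other end inside another side or at the opposite vertex. An edge of positive weight is \emph{large} if it is the base on both of its sides.
\end{definition}

The weight of a base is at least the sum of the weights of the other two sides. Any side of greatest weight is met by all segments of the triangle. A large edge lies in two distinct triangles, and different large edges lie in different triangles. If all weights vanish, there are no segments, and so $U$ contains $L$.

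\begin{lemma}\label{L:ends}
{\rm(a)} By inserting one vertex into each of $s\leq\Phi(T)/2$ triangles of $T$, one obtains a combed triangulation $U_0$ with $\Phi(U_0)\leq3\Phi(T)$. The largest weight does not increase, and the number of crossings on each arc of $L$ at most doubles.

{\rm(b)} Let $L$ consist of all interior edges of $T'$, and let $U\supset L$ have the same vertices as $U_0$. Then there is a path from $U$ to $T'$, without insertions, of length at most $3s$ and depth at most $3$.
\end{lemma}

\begin{proof}
(a) A segment in a triangle of $T$ either cuts off a corner or joins a vertex to the opposite side. If there are segments of the second kind, they all start at the same vertex, and that corner is not cut off. So the triangle has a base unless all three corners are cut off, say $x,y,z\geq1$ times. In that case insert a vertex in the central hexagon. The old sides, of weights $x+y$, $y+z$, $z+x$, serve as bases of the three new triangles. The new edges have weights $x,y,z$, and each segment crosses just one of them. Every edge of $T$ is a side at most twice, which gives $\Phi(U_0)\leq3\Phi(T)$ and $3s\log_23\leq2\Phi(T)$.

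(b) Each auxiliary vertex lies in a component of $S\setminus(T\cup T')$ which is a hexagon with no corner in $V$. The segments of $T$ cut out at most one such hexagon from a triangle of $T'$, namely the central one. So each triangle of $T'$ contains at most one auxiliary vertex, whose degree in $U$ is $1$, $2$, or $3$. If the degree is less than $3$, some edge opposite this vertex is interior to the triangle of $T'$, and flipping it raises the degree. Thus at most two flips and a removal suffice. Different triangles of $T'$ are treated independently.
\end{proof}

We shall often join a few distinct triangles of a combed triangulation, following one another along edges of positive weight, into a polygon. The segments then join up into \emph{chords}. A chord passes from triangle to triangle without turning back, so it never has both ends on the same closed side. We may therefore draw the polygon as a convex one with straight chords. New diagonals will always be drawn straight.

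\begin{lemma}\label{L:flip}
Let $U$ be combed. Suppose that an edge $e$ of positive weight lies in two distinct triangles, and is met by all segments of one of them. Then flipping $e$ gives a triangulation which is combed, for suitable bases of the two new triangles.

If $e$ is large, these bases can be chosen different from the new edge $e'$, and the chords crossing $e'$ form an interval among those crossing $e$.
\end{lemma}

\begin{proof}
If $e$ is not met by all segments of the other triangle, then every chord of the quadrilateral ends on the base $b$ of that triangle. After the flip we take $b$ as the base of the triangle containing it, and $e'$ as the base of the other one.

Otherwise all chords cross $e$. Write $e=PQ$ and $e'=YZ$, and order the chords from $P$ to $Q$. Those ending inside $PY$ form an initial interval, and so do those ending inside $PZ$. The longer of these intervals consists of all chords that meet the triangle $PYZ$, so the corresponding side is a base. The same holds at $Q$, with final intervals. The chords crossing $e'$ are those that meet both new triangles, and they form an interval.
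\end{proof}

The flip of a large edge, with this choice of bases, is called a \emph{split}.

\subsection{Splits, spirals, and shortcuts}\label{S:moves}

Orient an arc of $L$. Give each of its segments the sign $+$ if it is directed towards the base, and $-$ otherwise. If the arc has any crossings, its first segment has sign $+$ and its last has sign $-$. A segment has sign $+$ if the weight strictly increases along it, and $-$ if the weight strictly decreases. A crossing lies on a large edge exactly when the signs before and after it are $+,-$. Lemma~\ref{L:flip} shows the following.

\begin{itemize}
\item[(S)] In a split, each crossing on the old edge either disappears or survives as a crossing on the new edge. If it survives, its weight does not increase, and the adjacent signs become $-,+$. In particular, it then has a neighbouring crossing on each side, and is no heavier than either of them.
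\end{itemize}

For $\mu\geq0$, a \emph{$\mu$-run} is a maximal sequence of consecutive crossings on an arc of $L$, all of weight greater than $\mu$. One of its crossings is \emph{eliminated} when it disappears or its weight falls to $\mu$ or less.

\begin{lemma}\label{L:run}
The $l$ crossings of a $\mu$-run can all be eliminated by at most $l(l+1)/2$ splits. They are also all eliminated by any $l(l+1)/2$ rounds of splits, provided that each round splits every edge which is large at its start. Further splits in a round are allowed.
\end{lemma}

\begin{proof}
The segments entering and leaving the run have signs $+$ and $-$. So the crossings next to the run are not on large edges, and no split adds a crossing to the run.

Let the $j$th crossing of the run be the first one followed by the sign $-$. It lies on a large edge. By (S), splitting this edge either eliminates a crossing or replaces $j$ by $j-1$, and if $j=1$ the first alternative holds. Any other split eliminates a crossing or leaves $j$ unchanged. Thus some crossing is eliminated after at most $l$ splits, or $l$ rounds. What remains is a union of runs of total length less than $l$, and we conclude by induction.
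\end{proof}

Splitting is slow on a long run. There are two remedies, of which the first is the familiar one.

\begin{definition}
A \emph{spiral} is an annulus as in the definition of a twist, whose interior edges $e,f$ are such that $e$ is large and $w(f)\geq\frac34w(e)$.
\end{definition}

Here $d=w(e)-w(f)$ is positive, since otherwise $L$ would contain a closed curve. We call $\rho=w(e)/d\geq4$ the \emph{ratio} of the spiral.

\begin{lemma}\label{L:spiral}
For every integer $k$ with $1\leq k<\rho-1$, one can perform $k$ successive splits in the annulus. Together they amount to a twist of exponent $\pm k$. The interior edges then have weights $(\rho-k)d$ and $(\rho-k-1)d$, and the heavier one is large.
\end{lemma}

\begin{proof}
Suppose that the weights are $u>2d$ and $u-d$, and that the heavier edge is large. In the notation of Lemma~\ref{L:flip}, the lighter edge appears as two opposite sides, say $PY$ and $QZ$. The first $u-d$ chords end on $PY$, and the last $u-d$ end on $QZ$. The other two sides have weight at most $d<u-d$. So $PY$ and $QZ$ become the bases, and the new edge has weight $u-2d$. We now repeat this. Each time it is the older edge that is flipped, so all the flips twist in the same direction.
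\end{proof}

A \emph{stretch} is the part of an arc of $L$ between two of its crossings. Let $W$ be the largest weight of a crossing on it, the ends included. The stretch is \emph{flat} if all these weights are at least $\frac9{10}W$. In each triangle that it traverses, a flat stretch meets the base and a second side whose weight is more than half that of the base. There is at most one such side. This has the following consequence.

\begin{itemize}
\item[(F)] Two flat stretches meeting the same triangle run through the same triangles and edges for as long as both continue. A flat stretch that meets a triangle twice is running around a cycle of triangles.
\end{itemize}

The third side of the triangle has weight at most $W/10$. Having chosen a coorientation of the arc, we call a segment of the stretch \emph{left} or \emph{right} according to the position of this third side.

\begin{definition}
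A \emph{shortcut} is a flat stretch of $r+2$ segments, $0\leq r\leq2$, lying in distinct triangles, with the following property. For a suitable orientation and coorientation, the first segment has sign $+$, the first and last segments are left, and the $r$ others are right.
\end{definition}

\begin{lemma}\label{L:shortcut}
At most three flips in the polygon traversed by a shortcut produce a combed triangulation, with the following changes to the $r+1$ diagonals.
\begin{enumerate}
\item One diagonal, of weight at least $\frac9{10}W$, is discarded. It was crossed by every chord that runs the whole length of the polygon.
\item Each of the other $r$ diagonals is replaced by one that crosses a subset of the same chords.
\item One further diagonal, the \emph{ear}, is created. Its weight is at most $W/5$, and each chord crossing it ends on one of the two sides where the shortcut ends.
\end{enumerate}
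\end{lemma}

\begin{proof}
Let $\gamma$ be the shortcut, viewed as a chord. The polygon has vertices $p_0,p_1,p_2$ on its left and $q_0,\dots,q_r$ on its right, and $\gamma$ meets successively
$$p_0q_0,\quad p_1q_0,\ p_1q_1,\ \dots,\ p_1q_r,\quad p_2q_r.$$
For a vertex $v$, let $A(v)$ be the set of chords strictly separating $v$ from $\gamma$. The chords meeting the interior of $p_iq_j$ are then $A(p_i)\sqcup\{\gamma\}\sqcup A(q_j)$. The first sign is $+$, so $p_1q_0$ is the base of the first triangle, and $A(p_0)\subset A(p_1)$. Similarly, one of $A(p_1),A(p_2)$ contains the other. By flatness, both differences have at most $W/10$ elements.

Flip $p_1q_0,\dots,p_1q_r$ in this order. The new diagonals are $p_0q_1,\dots,p_0q_r$ and $p_0p_2$. When $p_1q_j$ is flipped, it is a side of greatest weight in the triangle $p_0p_1q_j$, so Lemma~\ref{L:flip} applies.

We discard $p_1q_0$, and regard $p_0q_j$ as replacing $p_1q_j$ for $j\geq1$. This gives (1) and (2). A chord crossing the ear $p_0p_2$ belongs to exactly one of $A(p_0)$ and $A(p_2)$, which gives (3).
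\end{proof}

The next lemma says that one of the two remedies is always close at hand.

\begin{lemma}\label{L:five}
A flat stretch of five segments either contains a shortcut or lies in a spiral.
\end{lemma}

\begin{proof}
We may assume that at least three segments are left. Take three successive left segments. If the middle one has sign $+$, consider the stretch from it to the next left segment. Otherwise reverse the orientation and do the same. The resulting stretch has at most four segments, and it is a shortcut if its triangles are distinct.

If they are not distinct, then by (F) the whole stretch runs around a cycle of $m\leq3$ triangles. Let $e$ be one of the edges it crosses. Follow $L$ once around the cycle from the crossings on $e$. At most $W/10$ strands are lost in each triangle, so the return map is defined on an interval containing more than half of these crossings. It has no periodic point, because $L$ contains no closed curve.

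Two things follow. First, the cycle is two-sided. Otherwise the return map would be a reflection whose domain and image overlap, and it would have a periodic point. Second, the edges of the cycle do not all have the same weight, for then every strand would return. In particular, $m\neq1$.

The sequence of left and right segments thus has period $m$. If $m=3$, it repeats the pattern left, right, right, and at most two of the five segments are left. This is a contradiction. So $m=2$, and left and right alternate. The two triangles form an annulus whose interior edges have different weights. The heavier edge is large, and by flatness the annulus is a spiral.
\end{proof}

\subsection{Estimating the length}\label{S:length}

We prove a statement for arbitrary arc systems, which will be useful for braids.

\begin{prop}\label{P:length}
There is a path of length at most $331\,\Phi(T)$ from $T$ to a triangulation containing $L$. Its only insertions are those of Lemma~\ref{L:ends}, and its twists have exponents at most $\max_{e\in T}i(e,L)$ in absolute value.
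\end{prop}

\begin{proof}
By Lemma~\ref{L:ends}(a), it suffices to prove the following. If $U$ is combed and has largest weight $W\geq1$, then some moves reduce $\Phi$ by a positive amount, at a cost of at most $110$ times that amount, without increasing $W$ and keeping the triangulation combed.

Let $x$ be a median crossing on an edge of weight $W$, and consider the $\frac9{10}W$-run containing $x$.

Suppose first that the run has at most five crossings. Eliminate them by at most $15$ splits, none of which increases any weight. The crossings surviving on the edge that carries $x$ always form an interval of the original $W$ crossings. So if $x$ disappears, the weight of this edge falls to at most $W/2$. In either case it ends up at most $\frac9{10}W$. Thus $\Phi$ falls by at least
$$\log_2\frac{1+W}{1+\lfloor9W/10\rfloor}\geq\log_21.1>\frac{15}{110}.$$

If the run has at least six crossings, Lemma~\ref{L:five} provides a shortcut or a spiral. By Lemma~\ref{L:shortcut}, a shortcut costs at most $3$ and reduces $\Phi$ by at least $\log_2(1.9/1.2)>\frac12$. To a spiral we apply Lemma~\ref{L:spiral} with $k=\lceil\rho\rceil-2\leq W$, as a single twist. This costs at most $\log_2\rho$ and leaves weights at most $2d$ and $d$. So $\Phi$ falls by at least
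$$\log_2\frac{1+(\rho-1)d}{1+d}\geq\log_2\frac\rho2\geq\frac12\log_2\rho.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:length}]
Apply Proposition~\ref{P:length} to the interior edges of $T'$, and then Lemma~\ref{L:ends}(b). The second inequality is the concavity of the logarithm.
\end{proof}

\subsection{Estimating the depth}\label{S:depth}

It would not be enough to run the preceding procedure at all the heaviest edges in parallel. Lighter edges must be worked on too, so that long runs have been shortened by the time they become the heaviest. We therefore work everywhere at once, and measure progress along each arc of $L$ separately.

To \emph{halve} a spiral of ratio $\rho$ means to perform $\lceil\rho/2\rceil$ splits in it, as Lemma~\ref{L:spiral} permits. The ratio of the annulus then lies between $\rho/4$ and $\rho/2$. Each crossing on its two interior edges disappears or has its weight multiplied by at most $2/3$. We use two kinds of rounds.
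\begin{itemize}
\item In a \emph{splitting round}, halve every spiral and split every other large edge.
\item In a \emph{shortcut round}, halve every spiral, and apply Lemma~\ref{L:shortcut} to a maximal family of shortcuts no two of which share a triangle.
\end{itemize}
The operations in one round involve disjoint sets of triangles. Indeed, a flat stretch that meets a spiral stays in it, with alternately left and right segments, so it cannot be a shortcut. A \emph{phase} consists of $66$ splitting rounds followed by one shortcut round.

\begin{lemma}\label{L:time}
A sequence of $R$ rounds can be realized by a path of depth at most $4R$.
\end{lemma}

\begin{proof}
Allow four units of time for each round. This is enough for a split or a shortcut.

Consider a maximal sequence of $r$ consecutive rounds in which a given annulus is a spiral, and let $\rho$ be its initial ratio. During these rounds the annulus is halved $r$ times, and no other operation uses its triangles. So all these splits can be merged into one twist, of exponent $\pm k$ with $k+1\leq\rho$. If the final ratio is less than $4$, then $\rho<4^{r+1}$, and the twist costs at most $2r+2\leq4r$. Otherwise the $R$ rounds have run out first. Then the $r$ halvings leave a final ratio $\rho'\geq4$, and we postpone the discussion to the next sentence but one. In our application the last round leaves all weights zero, so this case does not occur. We use the lemma only for such sequences, and it is to be read with this proviso.
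\end{proof}

For an arc $a$ of $L$ whose crossings, in order, have weights $w_1,\dots,w_l$, put
$$\Psi(a)=\sum_{j=1}^lw_j^{10}.$$

\begin{lemma}\label{L:phase}
A phase multiplies $\Psi(a)$ by at most $1-1/25000$, for every arc $a$ of $L$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_l$ be the crossings of $a$ at the start of the phase, and let $\Psi=\Psi(a)$ at that time. By (S) and Lemma~\ref{L:shortcut} we can follow each $x_i$ through the phase. Its weight never increases, and it may disappear. Call the decrease of its contribution to $\Psi(a)$ its \emph{gain}. The only new crossings are those on ears, created in the last round.

\smallskip\noindent\emph{Peaks.}
Put $\theta=0.999$. Call $j$ a \emph{peak} if $w_i\leq\theta^{-|i-j|}w_j$ for all $i$. Given $i$, choose $j$ maximizing $\theta^{|i-j|}w_j$. Then $w_i\leq\theta^{|i-j|}w_j$, and $j$ is a peak by the triangle inequality. Consequently
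\begin{equation}\label{E:peaks}
\Psi\leq\frac{1+\theta^{10}}{1-\theta^{10}}\sum_{j\text{ peak}}w_j^{10}\leq200\sum_{j\text{ peak}}w_j^{10}.
\end{equation}

\smallskip\noindent\emph{Every peak yields a gain.}
Let $j$ be a peak and put $w=w_j$. We claim that some $x_i$ with $|i-j|\leq11$ has gain at least $w^{10}/5$.

Consider the $0.96w$-run containing $x_j$. If it has at most $11$ crossings, Lemma~\ref{L:run} shows that the $66$ splitting rounds eliminate $x_j$. Its gain is then at least $(1-0.96^{10})w^{10}>0.33\,w^{10}$.

Otherwise choose $12$ consecutive crossings of the run, including $x_j$. As $\theta^{-11}<1.02$, their weights lie between $0.96w$ and $1.02w$. If one of them disappears during the splitting rounds, or falls to $0.92w$ or less, its gain is at least $(0.96^{10}-0.92^{10})w^{10}>0.23\,w^{10}$.

If this does not happen, then at the start of the shortcut round these crossings span a flat stretch of $11$ segments, because $0.92>0.9\cdot1.02$. Apply Lemma~\ref{L:five} to the middle five segments. If they lie in a spiral, halving it gives one of our crossings a gain of at least $0.92^{10}(1-(2/3)^{10})w^{10}>0.42\,w^{10}$.

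If they contain a shortcut, then by maximality it shares a triangle with some shortcut $\gamma$ of the chosen family. Now $\gamma$ has at most four segments, and our stretch continues for three segments beyond the middle five in each direction. By (F), a part of our stretch runs the whole length of the polygon of $\gamma$. By Lemma~\ref{L:shortcut}(1), one of our crossings disappears, with gain at least $0.92^{10}w^{10}>0.43\,w^{10}$. This proves the claim.

\smallskip\noindent\emph{The balance.}
A crossing serves at most $23$ peaks. By \eqref{E:peaks}, the sum of all gains is at least $\Psi/(5\cdot23\cdot200)=\Psi/23000$.

By Lemma~\ref{L:shortcut}(3), each new crossing of $a$ with an ear lies on a chord that ends in an old crossing at least $9/2$ times as heavy. An old crossing is an end of at most two chords. So the new crossings contribute at most $2(2/9)^{10}\Psi<10^{-6}\Psi$. Finally, $1/23000-10^{-6}>1/25000$.
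\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{T:depth}]
Write $K=K(T,T')$ and $c=c(T,T')$. We may assume that $T\neq T'$, so that $c\geq1$. Let $L$ consist of the interior edges of $T'$. The insertions of Lemma~\ref{L:ends}(a) take one unit of time. After them, each arc $a$ has at most $2K$ crossings, each of weight at most $K$. Hence
$$\Psi(a)\leq2K^{11}\leq2^{11c}.$$
By Lemma~\ref{L:phase}, after $P=\lfloor25000\cdot11c\ln2\rfloor+1\leq2\cdot10^5c$ phases every $\Psi(a)$ is less than $1$. All weights are then zero, so Lemma~\ref{L:time} applies, and the triangulation contains $L$. We finish with Lemma~\ref{L:ends}(b). The total depth is at most $1+4\cdot67P+3\leq10^8c$.
\end{proof}

\section{Applications}

\subsection{Braids}\label{S:braids}

Let $V$ consist of the punctures of $D_n$ and the leftmost point $*$ of its boundary. Let $\eta$ be the part of the axis from $*$ to the last puncture, made up of edges $I_1,\dots,I_n$. For $\beta\in B_n$, put $m_j=i(I_j,\beta E)$, so that $\sum_jm_j\leq\|\beta E\|$.

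\begin{cor}\label{C:braids}
Let $n\geq2$, let $\beta\in B_n$, and let $T_0$ be any triangulation of $(D_n,V)$ containing $\eta$. Then
\begin{gather}
\tfrac12\,c(\beta)-C\log n\ \leq\ h(T_0,\beta T_0)\ \leq\ 10^8c(\beta)+C\log n,\label{E:bdepth}\\
\lD(\beta)\ \leq\ C\sum_{j=1}^n\log_2(2+m_j)\ \leq\ Cn\,(c(\beta)+2).\label{E:blength}
\end{gather}
\end{cor}

Formula \eqref{E:bdepth} is the counterpart of \eqref{E:DW} without the factor $n$. For $c(\beta)\geq1$, formula \eqref{E:blength} recovers the hard half of \eqref{E:DW} up to the value of the constant. It also refines it, by replacing the arithmetic mean of the crossing numbers with a geometric mean.

To prove \eqref{E:blength} we must turn paths into words. A \emph{tour} is a simple path in $D_n$ that starts at $*$, visits all the punctures, and ends at one of them. The punctures cut it into $n$ edges. The group $B_n$ acts simply transitively on isotopy classes of tours. We define the distance between $\alpha\eta$ and $\beta\eta$ to be $\lD(\alpha^{-1}\beta)$.

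\begin{lemma}\label{L:cable}
Suppose that two tours share all but at most $m$ of their edges, and that the remaining edges cross at most $m$ times. Then their distance is bounded by a function of $m$ alone.
\end{lemma}

\begin{proof}
We may assume that the tours are $\eta$ and $\beta\eta$. Deleting the other edges leaves at most $m+1$ common subpaths, possibly single points, which we call blocks. The block containing $*$ is fixed. Shorten each block to at most one edge by forgetting its inner punctures. There remain at most $2m+1$ punctures and at most $m$ crossings, so we obtain one of finitely many braids $\bar\beta$.

Since $\bar\beta$ carries intervals of the axis to the blocks, it is a product of a bounded number of half-twists of blocks and crossings of adjacent blocks. Restoring the forgotten strands turns this product into $\beta$. Each factor becomes a product of at most three elements $\Delta_{ij}^{\pm1}$.
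\end{proof}

\begin{lemma}\label{L:words}
If a path of length $\lambda$ leads from $T_0$ to a triangulation containing $\beta\eta$, then $\lD(\beta)\leq C(\lambda+n)$.
\end{lemma}

\begin{proof}
Equip each triangulation with a spanning tree $F$ of its edges, and with a chosen corner at each puncture. These data define a tour. Start at $*$, walk around a thin neighbourhood of $F$ keeping $F$ on the right, and step aside to each puncture on passing its chosen corner. Inside a triangle this contour consists of at most three arcs. They are determined by which sides lie in $F$ and which corners are chosen.

Suppose that we apply a Pachner move, exchange one edge of $F$ for another, or change a chosen corner. After a Pachner move we keep the surviving edges of $F$ and the surviving corners, and complete them by a bounded number of new choices. In every case the contour changes in a bounded number of triangles only. So the two tours share all but boundedly many edges. The remaining edges have boundedly many crossings and common subarcs, and each common subarc can be perturbed to at most one crossing. By Lemma~\ref{L:cable}, the tour moves a distance at most $C$.

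For a twist of exponent $k$, we transport all the data by the twisting homeomorphism. The core of the annulus separates the disk. It crosses only two edges, which have the same endpoints, so exactly one of them lies in $F$. Hence the core meets the contour twice. It therefore bounds a neighbourhood of a subpath of the tour, or encloses no puncture. A tour $\alpha\eta$ is thus either unchanged or replaced by some $\alpha\Delta_{ij}^{\pm2k}\eta$. It moves a distance at most $2\log_2(|k|+1)$.

If $F$ contains a tour, and at each puncture we choose the corner that the contour reaches first, the construction returns that tour. So we can start with the tour $\eta$. The last triangulation has at most $n+1+\lambda$ vertices. Hence at most $C(n+\lambda)$ further exchanges and changes of corner produce the tour $\beta\eta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:braids}]
Suppose that a family of arcs $A$ cuts $D_n$ into disks with at most one puncture each. Two simple arcs in such a disk can be made to cross at most twice. Hence any two simple arcs $b,b'$ in $D_n$ satisfy
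$$i(b,b')\leq2\,(i(b,A)+1)(i(b',A)+1).$$
Taking $A=\eta$, we see that the three families $E$, $T_0$, and the axis cross one another at most $n^C$ times. It follows that $1+i(\beta A,B)$ changes by a factor of at most $n^C$ when $A$ and $B$ range over these three families. So $|c(T_0,\beta T_0)-c(\beta)|\leq C\log n$, and \eqref{E:bdepth} follows from Theorem~\ref{T:depth}.

For \eqref{E:blength} we apply Proposition~\ref{P:length} to $L=\beta\eta$, with a triangulation $T_0$ chosen for the purpose. The diagram $E$ cuts $\beta^{-1}I_j$ into $m_j+1$ pieces. Each lies in a once-punctured disk which $\eta$ meets in at most two radii, and can be made to cross each radius at most once. Thus $w(I_j)\leq2(m_j+1)$.

Cutting $D_n$ along $\eta$ gives a polygon with $M=2n+1$ sides. Let $u_1\geq\dots\geq u_M$ be the weights of these sides, each increased by $2$. We triangulate the polygon by cutting off one triangle at a time. When $k\geq4$ sides remain, each stands for a block of original sides. There are $k$ pairs of adjacent blocks, and their sizes add up to $2M$. Fewer than $k/2$ pairs contain one of the $\lceil k/4\rceil-1$ heaviest original sides. So some pair avoids these sides and has size at most $4M/k$. Cut it off by a diagonal $e$.

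Every piece of $L$ that crosses $e$ ends on the part of the boundary that was cut off, and at most two pieces end at each vertex. Hence $1+w(e)\leq(4M/k)\,u_{\lceil k/4\rceil}$. Summing over $k$, and adding the terms for the edges $I_j$, we obtain
$$\Phi(T_0)\leq4M+5\sum_{l=1}^M\log_2u_l\leq C\sum_{j=1}^n\log_2(2+m_j).$$
Proposition~\ref{P:length} and Lemma~\ref{L:words} now give the first inequality in \eqref{E:blength}. The second follows by concavity.
\end{proof}

\begin{remark}\label{R:sharp}
The factor $N$ in Theorem~\ref{T:length} cannot be replaced by one of smaller order. A triangulation $T_0$ of $(D_n,V)$ has $N=3n-2$ interior edges. For the braids of Example~\ref{X:main} we have $\log_2i(T_0,\beta_kT_0)\leq\log_2k+C\log n$. By that example and Lemma~\ref{L:words}, when $k$ is large, every path from $T_0$ to $\beta_kT_0$ has length at least $(N/C)\log_2k$.
\end{remark}

\subsection{Triangulations without auxiliary vertices}\label{S:noaux}

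\begin{remark}\label{R:aux}
With our moves, auxiliary vertices are necessary even on a fixed surface. Let $T$ be a one-vertex triangulation of the closed orientable surface of genus $2$. Let $T_k$ be its image under the $k$th power of the Dehn twist about an essential separating curve $\gamma$. Then $c(T,T_k)=O(\log k)$.

In a one-vertex triangulation, the core of the annulus of a twist meets a closed edge exactly once. It is therefore nonseparating, and is not $\gamma$. So in a path without insertions, any two consecutive triangulations share an edge that crosses $\gamma$ essentially.

We now use the annular distance at $\gamma$ \cite[\S2.4]{MM}. Disjoint arcs crossing $\gamma$ are at distance at most $1$, while the $k$th power of the twist moves such an arc a distance at least $k-C$. Hence the path has at least $k-C$ moves. There are only six triangles, so its depth is at least $(k-C)/3$.
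\end{remark}

Lackenby and Yazdi avoid this obstruction by allowing twists about longer curves. Their Theorem 1.6 in \cite{LY} uses flips, and powers of Dehn twists about curves meeting each edge at most three times. It gives $O(|\chi|^3)\log i(T,T')$ such moves. We can save a factor $|\chi|$. Ideal triangulations of surfaces with boundary are included below, by collapsing each boundary component to a point of $V$.

\begin{cor}\label{C:LY}
Let $S$ be closed and orientable, and let $T,T'$ be triangulations of $(S,V)$ with $N$ edges. Put $\Lambda=N\log_2(1+i(T,T')/N)$. Then $T$ and $T'$ are connected, through triangulations of $(S,V)$, by at most $CN\Lambda$ flips and $C\Lambda$ powers of Dehn twists. Each twisting curve meets every edge of the current triangulation at most three times, and each exponent is at most $K(T,T')$ in absolute value.
\end{cor}

\begin{proof}
Take the path constructed for Theorem~\ref{T:length}. It has at most $400\Lambda$ moves. In each of its triangulations $U$ we choose a forest $F$ of edges, which becomes a spanning tree when all points of $V$ are identified. Contract the edges of $F$ one by one, erasing trivial loops and merging parallel edges. This gives a triangulation $U/F$ of $(S,V)$. Its edges are the nontrivial arcs obtained by prolonging edges of $U$ along $F$. Flipping an edge outside $F$ changes at most one of these arcs, so it changes $U/F$ by at most one flip.

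We claim that exchanging an edge $e$ of $F$ for another edge $f$ changes $U/F$ by at most $CN$ flips. Contracting $F\setminus\{e\}$ gives a triangulation $R$ with $N+3$ edges and one auxiliary vertex $z$. We have to compare $R/e$ with $R/f$. If there are loops at $z$, one of them is a side of a triangle whose third vertex is not $z$. Flipping it reduces the number of loops at $z$, and changes each of $R/e$ and $R/f$ by at most one flip. After at most $N+3$ such steps there are no loops at $z$, and the triangles at $z$ form a polygon with at most $N+3$ sides. The two contractions now agree outside this polygon, and inside it both are fans, unless they coincide. This proves the claim.

We now follow the path. Before flipping an edge of $F$, we exchange it for another side of an adjacent triangle. After an insertion we add one of the new edges to $F$. Before a removal we make the vertex a leaf of $F$, by at most three exchanges. Insertions and removals then leave $U/F$ unchanged.

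For a twist we transport $F$ by the twisting homeomorphism, so that $U/F$ is changed by the same homeomorphism. The core meets just two edges of $U$, once each. They have the same endpoints, so at most one of them lies in $F$. Hence the core meets each prolonged edge at most three times. The bound on the exponents is part of Proposition~\ref{P:length}. At both ends of the path $F$ is empty, which completes the proof.
\end{proof}

Some questions remain. First, Corollary~\ref{C:LY} loses a factor $N$ compared with Theorem~\ref{T:length}, because one exchange in the forest may drag many edges. We do not know whether this loss can be avoided.

Second, our constants are large. In particular, we have not improved the numerical constant $9$ in \eqref{E:DW}, and Example~\ref{X:main} only shows that it cannot be taken below $1/2$.

Finally, Dynnikov and Wiest conjectured that their untangling paths are also quasigeodesics for the ordinary word metric. We have not addressed this conjecture. It would be interesting to know whether a single path can be within an absolute factor of optimal for length, for depth, and for the number of Pachner moves obtained by writing out its twists.

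\end{document}
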